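# Exactly two attractors in a strongly driven Lorenz system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Lorenz oscillator driven through its $z$ variable is globally bistable above an explicit coupling threshold. The drive can be any signal confined to a prescribed range. There are exactly two attracting responses, which are mirror images, and their basins are open and fill phase space up to a set of zero volume. A response and its auxiliary copy therefore synchronize either in phase or in anti-phase. The result survives weak symmetry-breaking forcing and weak bounded noise. It requires the drive to stay a certain distance below the Rayleigh parameter, and this distance is optimal up to an absolute factor.

## I. Introduction

A chaotic system forced by another often forgets its initial state and becomes a function of the state of the drive. This is generalized synchronization (GS) [1,2]. It is usually detected through a negative largest conditional Lyapunov exponent, or by checking that the response merges with an identically driven auxiliary copy [3].

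When the response has a symmetry, it can follow one drive in several ways. González-Miranda [4] and Guan, Lai and Wei [5] found such coexisting synchronized states in simulations. Agrawal, Prasad and Ramaswamy [6] drove a Lorenz system with a Rössler oscillator and observed two attractors beyond the onset of GS. These were in anti-phase when the coupling respected the symmetry, and in phase when it did not. Their analysis shows that the in-phase and anti-phase relations are consistent with the symmetry, while existence and attraction rest on numerics. Ujjwal *et al.* [7] later found a third, desynchronized attractor and riddled basins at intermediate coupling, and observed that only two attractors remain at large coupling. Related multistability has recently been reported for Chua's circuit [8].

The theory we know of does not settle how many attractors there are. The criterion of [2] concerns responses that converge to a single trajectory. Fen [9] treats weak forcing of a Lorenz system with two stable equilibria, and exhibits the coexisting attractors numerically. Global convergence results such as [10] concern the undriven equations.

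Here we prove that there are exactly two attractors at strong coupling, for drives of large amplitude and arbitrary time dependence. We also determine what every initial condition does, and we construct drives for which the conclusion fails at all large couplings. No step of the proofs uses simulation.

Section II sets out the coupling schemes. Global bistability is proved in Sec. III, and its breakdown in Sec. IV. Symmetry-breaking forcing and noise are treated in Secs. V and VI, and Sec. VII is a summary.

## II. Coupling schemes

The response $\mathbf v=(x,y,z)$ obeys

$$
\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=xy-\beta z+\epsilon\,(u(t)-z), \tag{1}
$$

where $\beta\ge0$, $\epsilon>0$, and the drive $u$ is a measurable function on $\mathbb R$. This coupling preserves the symmetry $T(x,y,z)=(-x,-y,z)$. Except in Sec. IV, we assume that for some number $m$

$$
\sigma\ge3,\qquad \frac\sigma2\le r\le m,\qquad \frac\sigma2\le r-u(t)\le m. \tag{2}
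$$

As in the modified-system approach [11], we separate the damping in the coupling term from its forcing. Put

$$
b=\beta+\epsilon,\qquad P(t)=r-\frac{\epsilon}{b}u(t),\qquad \rho(t)=b\int_{-\infty}^t e^{-b(t-t')}P(t')\,dt'.
$$

Since $P$ is a convex combination of $r$ and $r-u$, both $P$ and $\rho$ lie in $[\sigma/2,m]$. The $z$ axis carries the bounded solution $\mathbf v_0=(0,0,r-\rho)$. In the variables $X=x/\sqrt b$, $Y=y/\sqrt b$ and $Z=z-r+\rho$, Eq. (1) becomes

$$
\dot X=\sigma(Y-X),\qquad \dot Y=(\rho-Z)X-Y,\qquad \dot Z=b(XY-Z). \tag{3}
$$

We write $I=X^2$, $W=XY$ and $s=Y/X$.

A symmetry-breaking coupling adds $\epsilon_x(x_1(t)-x)$ to the first equation in (1). Set $\sigma'=\sigma+\epsilon_x$ and multiply $y,z,r,u$ by $\sigma/\sigma'$. This restores the form (1), with $\sigma'$ in place of $\sigma$ and an additive force $(\epsilon_xx_1,0,0)$. Additive forces are the subject of Sec. V.

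## III. Symmetry-preserving interaction

**Theorem 1.** *Assume (2) and*

$$
\beta+\epsilon>\max\Big\{\sigma+\tfrac{25}{8}(1+\sqrt\sigma)\,m,\;\;14\big(\sigma+\sqrt{\sigma m}\big)\Big\}. \tag{4}
$$

*Then (1) has a solution $\mathbf v_+$, bounded on $\mathbb R$, whose $x$ and $y$ components are bounded below by a positive constant. With $\mathbf v_-=T\mathbf v_+$, the following hold.*

1. *Every solution approaches exactly one of $\mathbf v_+$, $\mathbf v_-$ and $\mathbf v_0$ as $t\to\infty$.*
2. *The approach to $\mathbf v_\pm$ is exponential, at a rate $\nu>0$ independent of the drive. All conditional Lyapunov exponents of $\mathbf v_\pm$ are at most $-\nu$.*
3. *At each initial time the basins of $\mathbf v_\pm$ are open. The remaining initial conditions lie on countably many Lipschitz surfaces, and so have zero volume.*
4. *Suppose that $u$ is a continuous observable of a flow $\mathbf w(t)$ on a compact invariant set, throughout which (2) holds. Then $\mathbf v_\pm(t)=\Psi_\pm(\mathbf w(t))$, where $\Psi_\pm$ are continuous and $\Psi_-=T\Psi_+$.*

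For the standard values $\sigma=10$, $r=28$, $\beta=8/3$, take $m=28$. Both entries in (4) are then below $374.3$, so the theorem applies whenever

$$
\epsilon\ge372\qquad\text{and}\qquad 0\le u(t)\le23. \tag{5}
$$

The $z$ component of the Rössler attractor used in [6] is known numerically to lie in this range. We do not prove that fact.

Let $\mathbf v$ be the response and $\mathbf v'$ its auxiliary copy. For almost every pair of initial conditions, the theorem shows that either $\mathbf v'-\mathbf v\to0$ or $\mathbf v'-T\mathbf v\to0$. These are complete and anti-phase synchrony. If the initial conditions are drawn independently from a $T$-symmetric density, each outcome has probability $1/2$. The basins, being open, are not riddled.

To prove the theorem we bound all solutions, show that those leaving the axis enter one of two invariant regions, and construct a contracting metric there. A constant is called *uniform* if it is independent of the drive and of time.

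### A. An absorbing set

We use quadratic functions of the kind familiar for the undriven system [12]. Let $\zeta=r-z=\rho-Z$, so that

$$
\dot Y=\zeta X-Y,\qquad \dot\zeta=b(P-\zeta-XY). \tag{6}
$$

With $\lambda=m/\sqrt\sigma$ and $\tilde\zeta=\zeta+\sigma\lambda$, define

$$
G=Y^2+\frac{\zeta^2}{b},\qquad L=Y^2+\lambda X^2+\frac{\tilde\zeta^2}{b},\qquad G_0=\frac{m^2}{4(1-\sigma/b)}.
$$

Differentiation gives

$$
\begin{aligned}
\dot G+2G&=2P\zeta-2(1-1/b)\zeta^2\le 2G_0,\\
\dot L+2\sigma L&=2(\sigma-1)Y^2+2(P+\sigma\lambda)\tilde\zeta-2(1-\sigma/b)\tilde\zeta^2\\
&\le2(\sigma-1)G+2(1+\sqrt\sigma)^2G_0.
\end{aligned} \tag{7}
$$

Hence $\limsup G\le G_0$ and $\limsup L\le L_0=2(1+1/\sqrt\sigma)G_0$.

For each $\theta>1$, the compact set $\mathcal B=\{G\le\theta G_0,\ L\le\theta L_0\}$ is forward invariant and absorbs every solution. The first condition in (4) says that

$$
\frac{L_0}{\lambda}=\frac{(1+\sqrt\sigma)m}{2(1-\sigma/b)}<\frac{4b}{25}.
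$$

We fix $\theta$ so close to $1$ that

$$
I\le\bar I=\theta L_0/\lambda<4b/25\qquad\text{on }\mathcal B. \tag{8}
$$

Since $\mathbf v_0$ is bounded on $\mathbb R$, it satisfies $G\le G_0$ and $L\le L_0$ at all times. It therefore stays a uniform distance inside $\mathcal B$.

### B. Selection of a wing

From (3),

$$
\dot W=q-IZ,\qquad q(X,Y)=\sigma Y^2-(\sigma+1)XY+\rho X^2. \tag{9}
$$

The form $q$ is uniformly positive definite, because $4\sigma\rho\ge2\sigma^2>(\sigma+1)^2$. Choose $\kappa>0$ so small that

$$
\tilde q=q+\kappa W\ge\kappa(X^2+Y^2),\qquad \kappa\le \tfrac b5-\tfrac54\bar I.
$$

With $R=\frac54W-Z$, Eqs. (3) and (9) give

$$
\frac{d}{dt}\begin{pmatrix}R\\ Z\end{pmatrix}
=\begin{pmatrix}-\frac{4b}5-\kappa&\ \frac b5-\frac54I-\kappa\\[2pt] \frac{4b}5&-\frac b5\end{pmatrix}
\begin{pmatrix}R\\ Z\end{pmatrix}+\begin{pmatrix}\frac54\tilde q\\ 0\end{pmatrix}. \tag{10}
$$

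Along a solution in $\mathcal B$, this matrix has nonnegative off-diagonal entries, diagonal entries at least $-b$, and column sums at most $-\kappa$. Its propagator over a time $h$ thus has nonnegative entries and $\ell^1$ norm at most $e^{-\kappa h}$. The first column of the propagator is at least $e^{-bh}(1,\,4bh/5)$. In particular, the conditions $R\ge0$, $Z\ge0$, $W>0$ persist once they all hold.

**Lemma 1.** *For each $\chi>0$ there are uniform constants $t_1,t_2,c>0$ with the following property. If a solution is in $\mathcal B$ at time $t-t_1$ and has $X^2+Y^2\ge\chi$ at time $t$, then $R,Z\ge c$ at time $t+t_2$.*

*Proof.* Velocities are bounded in $\mathcal B$, so $X^2+Y^2\ge\chi/2$ on $[t,t+t_2]$ for a uniform $t_2$. Apply variation of constants to (10) on $[t-t_1,t+t_2]$.

The source on $[t,t+t_2]$ contributes at least some $2c>0$ to both components, with $c$ independent of $t_1$. The earlier source contributes nonnegatively. The initial value contributes $O(e^{-\kappa t_1})$, which is less than $c$ in modulus when $t_1$ is large. ∎

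After this time $XY$ stays positive. By symmetry we may take $X,Y>0$. Then

$$
\dot s=\rho-Z-s-\sigma s(s-1). \tag{11}
$$

If $s\ge\bar s=1+\sqrt{m/\sigma}$, then $\dot s\le-1$. If $0<s\le\sigma/b$, then $Z\le\frac54Is\le\sigma/5$, so $\dot s\ge3\sigma/10$. The region

$$
\mathcal C(t)=\mathcal B\cap\Big\{X>0,\quad 0\le Z\le\tfrac54W,\quad \sigma/b\le s\le\bar s\Big\}
$$

is therefore forward invariant.

Solutions in $\mathcal C$ move away from the axis. Indeed, $N=X+\sigma Y$ satisfies $\dot N=\sigma X(\rho-1-Z)$. When $N\le1$ we have $Z\le5N^2/(16\sigma)\le5/48$, while $\rho-1\ge1/2$. Hence

$$
\dot N\ge X\ge\frac{N}{1+\sigma\bar s}\qquad\text{when }N\le1. \tag{12}
$$

The bounds $R,Z\ge c$ in Lemma 1 give uniform positive lower bounds on $|X|$ and $|Y|$. So such a solution, or its mirror image, reaches $\mathcal C\cap\{N\ge1\}$ within a uniform time and remains there.

### C. Contraction within a wing

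We follow the general method of contraction analysis [13], with a metric adapted to (3). For a tangent vector along a solution in $\mathcal C$, set

$$
\alpha=\delta X/X,\qquad S=\delta s,\qquad F=\delta Z/b,\qquad \eta=S-F.
$$

Let $k=\sigma s$ and $\gamma=2k-\sigma$. The variational equations are

$$
\dot\alpha=\sigma S,\qquad \dot\eta=-(\gamma+1+I)S-2W\alpha,\qquad \dot F=IS+2W\alpha-bF. \tag{13}
$$

Conditions (2), (4) and (8) give

$$
I<0.16\,b,\qquad k<b/14,\qquad \sigma<b/23,\qquad b>71. \tag{14}
$$

Define

$$
V=\frac{\eta^2+F^2}{2W}+\frac1\sigma\Big(1+\frac2b\Big)\alpha^2+\frac4b\,\eta\alpha. \tag{15}
$$

This form is positive definite, since $8\sigma W=8kI<b^2$.

**Lemma 2.** *For each $I_0>0$ there is a uniform $\nu>0$ such that $\dot V\le-2\nu V$ on $\mathcal C\cap\{I\ge I_0\}$.*

*Proof.* Introduce

$$
a=\frac{k+\gamma}{2}+\frac{\gamma^2}{4k}=\frac{k^2+(k+\gamma)^2}{4k}\ge\frac{\gamma^2}{8k}. \tag{16}
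$$

By (9), $\dot W/W=g-1$, where

$$
g=k-\sigma+\frac{\sigma\rho}{k}-\frac{IZ}{W}\ \ge\ k-\sigma+\frac{\sigma^2}{2k}-\frac54I=2a-2\gamma-\frac54I. \tag{17}
$$

The drive enters $\dot V$ only through $g$, so no bound on its rate of change is needed.

Put $\varphi=2W\alpha/b$, $\omega=4kI/b$ and $E=(\gamma+I)S-bF$. Differentiating (15) with (13) yields

$$
\begin{aligned}
-W\dot V={}&\frac g2(\eta^2+F^2)+(\gamma+I-\omega)\eta S-IFS+(b-1)F^2\\
&+\frac12S^2+2\varphi E+2b\varphi^2.
\end{aligned}
$$

Drop $S^2/2$, complete the square in $\varphi$, substitute $S=\eta+F$, and use (17). With $j=(\gamma+I)^2/(2b)$, the result is

$$
-W\dot V\ge2b\Big(\varphi+\frac{E}{2b}\Big)^2+A\eta^2+C\eta F+BF^2, \tag{18}
$$

where

$$
A=a+\tfrac38I-\omega-j,\qquad B=\tfrac b2-1+a-\tfrac58I-j,\qquad C=2\gamma+I-\omega-2j.
$$

By (14) and (16), $j\le(\gamma^2+I^2)/b\le a+0.0256\,b$. Thus $B\ge0.3744\,b-1\ge0.36\,b$, and $1/(4B)\le0.7/b$. It remains to bound $A-C^2/(4B)$ from below.

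*Case $\gamma\ge0$.* Here $\gamma<2k<b/7$, so $\omega\le2I/7$ and $2j\le0.31(\gamma+I)$. Hence $0\le C\le2\gamma+I$, and

$$
A-\frac{C^2}{4B}\ge a+\frac38I-\frac{3.3\gamma^2+1.2I^2+(4k+3.8\gamma)I}{b}.
$$

From (14), $3.3\gamma^2/b\le\gamma^2/(4k)$ and $1.2I^2/b\le0.192\,I$. Also

$$
\frac{(4k+3.8\gamma)I}{b}=\frac{25(k+\gamma)I}{8b}+\frac{(0.875k+0.675\gamma)I}{b}\le\frac{k+\gamma}2+0.159\,I.
$$

With (16), these give $A-C^2/(4B)\ge0.024\,I$.

*Case $\gamma<0$.* Here $k<\sigma/2<b/46$ and $|\gamma|<b/23$. Therefore

$$
a\ge5\gamma^2/b,\qquad \omega\le0.09\,I,\qquad 2j\le(\gamma^2+I^2)/b\le0.05|\gamma|+0.16\,I.
$$

It follows that $-2.05|\gamma|\le C\le I$, and

$$
A-\frac{C^2}{4B}\ge a+0.285\,I-\frac{3.5\gamma^2+1.2I^2}{b}\ge0.09\,I.
$$

In both cases the right side of (18) is positive definite in $(\alpha,\eta,F)$. Its coefficients and those of $V$ depend continuously on $(I,s)$ in the compact set $[I_0,\bar I]\times[\sigma/b,\bar s]$. This gives a uniform $\nu$. ∎

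### D. The two attractors and their basins

In the coordinates $(I,W,Z)$, the region $\mathcal C(t)$ is convex. The functions $G$ and $L$ are convex because $Y^2=W^2/I$, and all the other constraints are linear.

Take two points of $\mathcal C(t_0)$ with $I\ge I_0$ and join them by a segment in these coordinates. The evolved segment remains in $\mathcal C$, and (12) bounds $I$ below on it uniformly. There $V$ is uniformly equivalent to the Euclidean metric. Integrating Lemma 2 along the segment gives

$$
|\mathbf v(t)-\mathbf v'(t)|\le K_0e^{-\nu(t-t_0)}|\mathbf v(t_0)-\mathbf v'(t_0)|, \tag{19}
$$

with uniform constants depending on $I_0$. Since $N\ge1$ eventually, the asymptotic rate can be taken from $I_0=(1+\sigma\bar s)^{-2}$.

*Existence.* For a small uniform $I_1>0$, the point $I=W=Z=I_1$ belongs to $\mathcal C(t_0)$ for every $t_0$. By (12) and (19), the solutions starting there are Cauchy as $t_0\to-\infty$. Their limit $\mathbf v_+$ is defined on $\mathbb R$ and lies in $\mathcal C\cap\{N\ge1\}$. By (19) it is the only solution that stays in this set for all time.

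This is the usual pullback construction of an invariant graph [14]. In the setting of statement 4, $\mathbf v_+(0)$ is a uniform limit of continuous functions of $\mathbf w(0)$, which defines a continuous $\Psi_+$. Uniqueness then gives $\mathbf v_+(t)=\Psi_+(\mathbf w(t))$.

*Convergence.* If $X^2+Y^2\to0$, then (3) gives $Z\to0$, and the solution approaches $\mathbf v_0$. Otherwise Lemma 1 applies for some $\chi$, and (19) gives exponential convergence to $\mathbf v_+$ or $\mathbf v_-$. Lemma 2 bounds the conditional exponents. This proves statements 1 and 2.

*Basins.* The linearizations along $\mathbf v_\pm$ are uniformly exponentially stable, and the nonlinearity is quadratic. Each of $\mathbf v_\pm$ therefore attracts a ball of uniform radius, so the basins are open.

Now take two solutions that remain in the ball $|(X,Y,Z)|\le\ell_1$ for all $t\ge t_0$. Write their difference as $\mathbf D=(D_1,D_2,D_3)$ and set $\Xi=D_1D_2-D_3^2$. For a small uniform $\ell_1$, there is $c'>0$ such that

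$$
\dot\Xi=q(D_1,D_2)+2bD_3^2+O(\ell_1)|\mathbf D|^2\ge c'|\mathbf D|^2\ge c'\,\Xi. \tag{20}
$$

If $\Xi(t_0)$ were positive, $\Xi$ would grow without bound, which is impossible. So at time $t_0$

$$
(D_1+D_2)^2\le(D_1-D_2)^2+4D_3^2.
$$

All such solutions thus lie, at time $t_0$, on a graph giving $X+Y$ as a Lipschitz function of $(X-Y,Z)$. Every solution approaching $\mathbf v_0$ lies on one of these graphs for some integer $t_0$. The solution maps are diffeomorphisms onto their images, so statement 3 follows. This completes the proof of Theorem 1. ∎

## IV. Breakdown of bistability

The gap $r-u\ge\sigma/2$ cannot be replaced by $r-u>0$, however strong the coupling. The obstruction is subharmonic entrainment, which is known to produce multivalued GS in other systems [15].

Call a compact set $K$ with nonempty interior a *trap of period $n$* for a continuous map $M$ if two conditions hold:

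- $M^n(K)\subset\operatorname{int}K$;
- $K,M(K),\dots,M^{n-1}(K)$ are pairwise disjoint subsets of $\{y>0\}$.

Traps persist under perturbations of $M$ that are small on compact sets.

**Theorem 2.** *Fix $\sigma\ge3$, $r$ and $\beta\ge0$.*

*(a) For every $n\ge2$ there is a smooth periodic drive with $\max u<r$ such that, for all sufficiently large $\epsilon$, the period map of (1) has a trap of period $n$.*

*(b) For $n=2$ the drive can be chosen with $r-u\ge c_0\sigma$, where $c_0>0$ is an absolute constant.*

Suppose the response starts in $K$ and its auxiliary in $M(K)$. At every multiple of the period, the response is then a fixed distance or more from both the auxiliary and its mirror image. Both forms of synchrony fail on an open set of pairs. Part (b) thus shows that the gap in Theorem 1 is optimal up to an absolute factor.

*Proof.* We first reduce the problem to a planar map.

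For smooth $u$, the variable $\zeta$ in (6) is fast and obeys a linear, stable equation. Tikhonov's theorem [16] applies as $\epsilon\to\infty$. It states that on bounded time intervals $(X,Y)$ converges to the solution of the reduced system with $\zeta=r-u-XY$, and that $\zeta$ converges to this value at positive times. The convergence is uniform for initial data in compact sets. A trap $K$ of the reduced system therefore gives a trap $K\times\{|\zeta|\le\zeta_0\}$ of the full system, for a large fixed $\zeta_0$ and all large $\epsilon$.

Multiply time by $\sigma$ and divide $X,Y$ by $\sqrt\sigma$. The reduced system becomes

$$
X'=Y-X,\qquad Y'=pX-(d+X^2)Y,\qquad p=\frac{r-u}{\sigma},\quad d=\frac1\sigma. \tag{21}
$$

Let $M$ be the flow with $p=0$ for a time $\tau$, followed by the kick $(X,Y)\mapsto(X,Y+\Lambda X)$. This map is a locally uniform limit of period maps with smooth $p>0$: take a narrow pulse of area $\Lambda$ plus a small constant. So it suffices to find traps for $M$.

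*The case $0<d\le1/3$.* With $p=0$ and initial point $(X_0,\xi)$, $\xi>0$, we have

$$
Y=\xi\exp\Big(-dt-\int_0^tX^2\Big),\qquad |X|\le|X_0|e^{-t}+\frac{\xi e^{-dt}}{1-d}. \tag{22}
$$

Put $J=\int_0^\infty X^2$ and $H(X_0,\xi)=\xi e^{-J}$. The variational matrix is a constant matrix with eigenvalues $-1$ and $-d$, plus a term $O(e^{-2dt})$. Derivatives with respect to the initial point are therefore $O(e^{-dt})$ locally uniformly, and $H$ is $C^1$.

Also $e^{dt}X\to H/(1-d)$ locally uniformly. With $\Lambda=\mu(1-d)e^{d\tau}$ and $\tau\to\infty$, the map $M$ thus converges to

$$
(X_0,\xi)\longmapsto\big(0,\ \mu H(X_0,\xi)\big). \tag{23}
$$

Let $h(\xi)=H(0,\xi)$, so that $0<h(\xi)\le\xi$. For $X_0=0$, integrating the identity $(Y+dX+X^3/3)'=-dX-X^3$ gives

$$
\xi=d\int_0^\infty X+\int_0^\infty X^3.
$$

Since $X'\ge-X$, we have $\max X^2\le2J$. Split the first integral at $t=(\ln\xi)/d$, using Cauchy–Schwarz before that time and (22) after it. For $\xi\ge1$ this gives

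$$
\xi\le\sqrt{dJ\ln\xi}+\frac1{1-d}+\sqrt2\,J^{3/2}.
$$

Hence $J$ grows at least like $\xi^{2/3}$, and $h$ decays faster than any power. In particular, $h$ has a maximum at some $\xi_*>0$.

Write $f_\mu=\mu h$ and $\mu_1=\xi_*/h(\xi_*)$. For $i\ge2$ we have $f_\mu^i(\xi_*)\le\mu^{i-1}h(\mu h(\xi_*))$, which tends to zero as $\mu\to\infty$. So

$$
\mu_i=\sup\{\mu:\ f_\mu^i(\xi_*)\ge\xi_*\}
$$

is finite, and $f^i_{\mu_i}(\xi_*)=\xi_*$.

These numbers increase strictly. At $\mu=\mu_1(1+\delta)$ with small $\delta>0$, the condition $h'(\xi_*)=0$ gives $f_\mu^2(\xi_*)=(1+\delta)(\xi_*+o(\delta))>\xi_*$, so $\mu_2>\mu_1$. Inductively, at $\mu=\mu_i$ we have $f^{i+1}_\mu(\xi_*)=f_\mu(\xi_*)>\xi_*$, so $\mu_{i+1}>\mu_i$.

At $\mu=\mu_n$, the point $\xi_*$ therefore has least period $n$ and multiplier zero. A small rectangle about $(0,\xi_*)$, sufficiently thin in $X_0$, is a trap of period $n$ for (23). It remains one for $M$ when $\tau$ is large. This proves (a).

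*The limiting case $d=0$.* Let $\tau\to\infty$, and choose

$$
\Gamma^2=\tfrac32\ln\tau,\qquad \Lambda=\tfrac13\Gamma^3\sqrt{2\tau},\qquad K=[0,\tau^{-1/3}]\times[\tau^{-1/3},\tau^{-1/5}].
$$

All estimates below are uniform on $K$. Between kicks, $Y$ decreases, and $w=X/Y$ satisfies

$$
w'=1-(1-X^2)w,\qquad (Y^{-2})'=2w^2. \tag{24}
$$

During the first period, $X\le\tau^{-1/5}$, $w(0)\le1$ and $Y(0)^{-2}\le\tau^{2/3}$. So (24) gives $X(\tau)\sim Y(\tau)\sim(2\tau)^{-1/2}$. After the kick, $X=o(1)$ and $Y\sim\Gamma^3/3$. In particular, $M(K)$ is disjoint from $K$.

Restart the clock for the second period. Since $Y+X^3/3$ decreases, $X\le(1+o(1))\Gamma$. In the variables $\hat X=X/\Gamma$, $\hat Y=Y/\Gamma^3$ and $\hat t=\Gamma^2t$, the limiting solution obeys $\hat X'=(1-\hat X^3)/3$. Thus $X$ reaches $(1-o(1))\Gamma$ within a time $o(1)$. Using $X'\ge-X$, for each fixed $t>0$ we obtain

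$$
\int_0^tX^2\ge(1-o(1))\,\frac{\Gamma^2}{2}\,(1-e^{-2t}). \tag{25}
$$

Consequently $Y(t)=o(1)$ for each fixed $t>0$, and $Y(2)\le\tau^{-0.7}$.

For an upper bound, use $X(t)\le X(t')e^{-(t-t')}+Y(t')$, first with a small fixed $t'$ and then with $t'=2$. This gives $\int_0^\tau X^2\le\Gamma^2(t'+\frac12+o(1))$, where $t'$ is the small value. Since $t'$ is arbitrary, (25) now yields $\int_0^\tau X^2\sim\Gamma^2/2=\frac34\ln\tau$.

Hence $Y(\tau)=\tau^{-3/4+o(1)}$. On $[\tau/2,\tau]$ we have $X=o(1)$, and $w(\tau/2)\le\tau$, so (24) gives $X(\tau)\sim Y(\tau)$. The second kick produces the point $(\tau^{-3/4+o(1)},\tau^{-1/4+o(1)})$, which lies in the interior of $K$. Thus $K$ is a trap of period two for large $\tau$.

For each $d\in[0,1/3]$ we now have a smooth periodic $p>0$ with a trap of period two, and the same $p$ works for nearby $d$. By compactness, finitely many such functions cover the whole interval. The least of their minima is the constant $c_0$ in (b). ∎

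## V. Symmetry-breaking interaction

Now add a measurable force $\mathbf f(t)$ to the right side of (1), and let $\delta=\sup|\mathbf f|$.

**Theorem 3.** *Assume (2) and (4). If $\delta$ is below a positive bound independent of the drive, the forced system has two exponentially attracting bounded solutions $\mathbf v^{\mathbf f}_\pm$. Their basins are open and together contain almost every initial condition. If $\mathbf f$ has no $z$ component, then, uniformly in time,*

$$
x^{\mathbf f}_\pm(t)=\pm x_+(t)+\psi(t)+O(\delta^2), \tag{26}
$$

*where $\psi$ is linear in $\mathbf f$ and is the same for both attractors. The analogous formula holds for $y$.*

*Proof.* Let $U_\pm$ be the propagators of the linearizations along $\mathbf v_\pm$. By Lemma 2, the operators

$$
(\mathcal L_\pm\mathbf f)(t)=\int_{-\infty}^tU_\pm(t,t')\mathbf f(t')\,dt'
$$

are uniformly bounded in the supremum norm. Since the nonlinearity is quadratic, the contraction mapping principle gives solutions

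$$
\mathbf v^{\mathbf f}_\pm=\mathbf v_\pm+\mathcal L_\pm\mathbf f+O(\delta^2).
$$

By Gronwall's inequality, these exponentially attract every solution that comes within a uniform distance $\ell_2$ of $\mathbf v_\pm$. Their basins are therefore open.

Symmetry gives $\mathcal L_-=T\mathcal L_+T$. If $\mathbf f$ has no $z$ component, then $T\mathbf f=-\mathbf f$, so $\mathcal L_-\mathbf f=-T\mathcal L_+\mathbf f$. The two corrections then have equal $x$ and $y$ components, which proves (26).

It remains to show that almost every solution is attracted. The force adds terms $O(\delta)\sqrt G$ and $O(\delta)\sqrt L$ to (7), so $\mathcal B$ is still absorbing for small $\delta$. Fix a small $\chi>0$ and consider two cases.

First, suppose $X^2+Y^2<\chi$ at all late times. If $\chi$ and $\delta$ are small, the $Z$ equation places the solution eventually in the ball of radius $\ell_1$. The force cancels in the difference of two solutions, so (20) still holds. These initial conditions have zero volume.

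Otherwise, $X^2+Y^2\ge\chi$ at arbitrarily late times $t$. Take $t_1$ from Lemma 1 with $\chi/2$ in place of $\chi$, and compare with the unforced solution through the same point at time $t-t_1$. On a time window of fixed length, the two differ by $O(\delta)$, so Lemma 1 applies to the unforced solution. By Sec. III, that solution is within $\ell_2/2$ of $\mathbf v_+$ or $\mathbf v_-$ after a uniform further time. For small $\delta$ the forced solution is then within $\ell_2$, and it converges to $\mathbf v^{\mathbf f}_+$ or $\mathbf v^{\mathbf f}_-$. ∎

Equation (26) separates the two phase relations reported in [6]. A drive in $z$ moves the attractors in anti-phase. A drive in $x$ or $y$ moves them in phase, to first order.

The local part of the proof needs only a stable mirror pair of solutions. For the pure $x$ coupling of [6] with $\epsilon_x=2$, the rescaled parameters are $\sigma'=12$ and $r'=70/3$. The two nonzero equilibria are stable, because $r'$ lies between $1$ and the Hopf value $\sigma'(\sigma'+\beta+3)/(\sigma'-\beta-1)=25.44$ [12]. So (26) holds there too, with constant $x_+$, for drives of sufficiently small amplitude.

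## VI. Persistence with noise

Suppose that the response and its auxiliary receive the same bounded noise. A noise term $n_z(t)$ in the $z$ equation simply replaces $u$ by $u+n_z/\epsilon$. Theorem 1 then holds for every realization that respects (2), and the anti-phase relation remains exact. This noise need not be weak: for the standard parameters, $\epsilon\ge372$ and $1\le u\le22$, any noise with $|n_z|\le\epsilon$ is allowed.

Weak bounded noise in all three equations is covered by Theorem 3. For each realization there are still exactly two attracting responses, and they are mirror images up to $O(\delta)$. Neither statement requires an assumption on the correlation time. Gaussian white noise is unbounded and is not covered.

## VII. Summary

A Lorenz system driven through $z$ has exactly two attracting responses whenever the drive obeys (2) and the coupling exceeds the threshold (4). Almost every pair of copies then synchronizes in phase or in anti-phase, whatever the time scale of the drive. The count of attractors is unchanged by weak symmetry breaking or weak bounded noise. A gap of order $\sigma$ between the drive and $r$ is necessary for such a statement, since smaller gaps admit subharmonic responses at all large couplings.

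The coupling threshold is sufficient, and we do not claim that it is optimal. At the standard parameters it lies far above the onset $\epsilon\approx0.767$ measured in [6] for one particular drive. The intermediate range, where [7] finds a third attractor and riddled basins, remains open.
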